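\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\title[Almost discretely Lindel\"of spaces]{Short proofs of the cardinal bounds for almost discretely Lindel\"of spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 54A25, 54D20; Secondary: 54D10, 54D55}

\keywords{Cardinal inequality, Lindel\"of space, discrete set, sequential space, Urysohn space, closing-off argument}


\begin{document}

\begin{abstract}
A space is \emph{almost discretely Lindel\"of} when each of its discrete subsets lies in a Lindel\"of subspace. Bella and Spadaro proved that a first-countable space with this property has at most $\mathfrak{c}$ points if it is Urysohn, or if it is Hausdorff and $2^{<\mathfrak{c}}=\mathfrak{c}$. We give short elementary proofs of both results, in their original generality. The Urysohn case takes one application of the Pressing Down Lemma. The Hausdorff case takes one greedy choice of points, followed by the usual closing-off argument.
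\end{abstract}

\maketitle

\section{Introduction}

Arhangel'skii's Theorem \cite{A} says that $|X| \leq 2^{\chi(X)}$ whenever $X$ is a Lindel\"of Hausdorff space. Much work has gone into finding out how little of the Lindel\"of property is needed for this bound.

One possibility is to impose a condition on discrete subspaces only. Following Juh\'asz, Tkachuk and Wilson \cite{JTW}, call $X$ \emph{almost discretely Lindel\"of} if each discrete subspace of $X$ is contained in a Lindel\"of one. They asked whether a first-countable Hausdorff space of this kind must have at most $\mathfrak{c}$ points. Juh\'asz, Soukup and Szentmikl\'ossy \cite{JSS} settled the regular case. Bella and Spadaro \cite[Corollary 7, Theorems 8 and 9]{BS} proved the following for every almost discretely Lindel\"of Hausdorff space $X$.

\begin{itemize}
\item[(A)] If $X$ is Urysohn, then $|X| \leq 2^{\chi(X)}$.
\item[(B)] ($2^{<\mathfrak{c}}=\mathfrak{c}$) If $X$ is sequential and $\psi(X) \leq \mathfrak{c}$, then $|X| \leq \mathfrak{c}$.
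\item[(C)] ($2^{<\mathfrak{c}}=\mathfrak{c}$) If $\psi_c(X) \cdot t(X)=\omega$, then $|X| \leq \mathfrak{c}$.
\end{itemize}

We give simpler proofs of all three statements. The simplest earlier proofs we know of are those in \cite{BS} and, for the regular case of (A), in \cite{JSS}.

The proof of (A) in \cite{BS} bounds the hereditary Lindel\"of degree, deduces a bound on the pseudocharacter of $\theta$-closed sets, and then builds a $\theta$-free sequence inside an elementary submodel. The proof in \cite{JSS} has the same plan. In Theorem \ref{urysohn} we replace these three steps by choosing one long sequence of points and pressing down.

The proof of (B) and (C) in \cite{BS} reduces the problem to a bound on the density and puts a left-separated set of size $\mathfrak{c}^+$ into an elementary submodel. It then extracts a right-separated subset, and finally obtains a discrete set from a theorem on spaces that are both left- and right-separated \cite[2.12]{J}. We need none of these steps. A single pass through an open cover produces the discrete set directly (Lemma \ref{cover}), and after that the textbook closing-off proof of Arhangel'skii's Theorem, due to Pol \cite{P} and Shapirovskii, goes through.

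Lemma \ref{cover} is a variant of Shapirovskii's lemma \cite[2.13]{J}. The closest earlier use of that lemma is by Spadaro \cite[Section 3]{S}, who combined it with $2^{<\mathfrak{c}}=\mathfrak{c}$ and an elementary submodel to bound the size of certain spaces with no discrete subset of size $\mathfrak{c}$. Our spaces may have such subsets, as the Alexandroff duplicate of $[0,1]$ shows. The point is that Shapirovskii's selection stops early anyway, provided it is made in the order in which the cover is listed. The idea of listing the cover in type $\mathfrak{c}$ and trapping a discrete set in an initial segment comes from \cite{BS}. A related covering lemma for cellular-Lindel\"of spaces is \cite[Lemma 9]{BS2}.

Spaces are $T_1$ and cardinal functions take infinite values. As in \cite{J}, the symbols $\chi$, $t$, $\psi$ and $\psi_c$ stand for character, tightness, pseudocharacter and closed pseudocharacter. Thus $t(X) \leq \kappa$ means that each point in the closure of a set $A$ is in the closure of a subset of $A$ of size at most $\kappa$. The inequality $\psi(X) \leq \kappa$ (respectively, $\psi_c(X) \leq \kappa$) means that each singleton is the intersection of at most $\kappa$ of its open (respectively, closed) neighbourhoods. A space is \emph{Urysohn} if distinct points have disjoint closed neighbourhoods, and \emph{sequential} if all its sequentially closed subsets are closed.

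From set theory (see \cite{Ku}) we use K\"onig's inequality $\mathfrak{c}^{\mathrm{cf}(\mathfrak{c})}>\mathfrak{c}$, which implies $\mathrm{cf}(\mathfrak{c})>\omega$. We also use the Pressing Down Lemma: a regressive function on a stationary subset of an uncountable regular cardinal is constant on a stationary set. This lemma and Arhangel'skii's Theorem are needed only for (A), whose earlier proofs also rely on Arhangel'skii's Theorem.

\section{The main results}

We begin with Urysohn spaces. For $A \subset X$, let $Cl_\theta(A)$ be the set of points all of whose closed neighbourhoods meet $A$. Clearly $\overline{A} \subset Cl_\theta(A)$. The following estimate is due to Bella and Cammaroto, and we include its proof for completeness.

\begin{lemma} \label{theta} \cite{BC}
Let $X$ be a Urysohn space and $\kappa=\chi(X)$. If $A \subset X$ and $|A| \leq 2^\kappa$, then $|Cl_\theta(A)| \leq 2^\kappa$.
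\end{lemma}

\begin{proof}
Let $\{B_i: i<\kappa\}$ be a local base at a point $x \in Cl_\theta(A)$. Choose $a_i \in A \cap \overline{B_i}$ and put $A_i=\{a_j: B_j \subset B_i\}$. Then $x \in Cl_\theta(A_i)$ and $A_i \subset \overline{B_i}$, so the Urysohn property gives $\bigcap_{i<\kappa} Cl_\theta(A_i)=\{x\}$. Hence $x$ is determined by a $\kappa$-sequence of subsets of $A$ of size at most $\kappa$, and there are at most $2^\kappa$ such sequences.
\end{proof}

\begin{theorem} \label{urysohn} \cite{BS}
Every almost discretely Lindel\"of Urysohn space $X$ satisfies $|X| \leq 2^{\chi(X)}$.
\end{theorem}

\begin{proof}
Put $\kappa=\chi(X)$ and $\lambda=2^\kappa$, and suppose that $|X|>\lambda$. Two applications of Lemma \ref{theta} show that $Cl_\theta(\overline{A}) \neq X$ whenever $|A| \leq \lambda$. So we can recursively choose points $x_\alpha$ and open sets $V_\alpha$, for $\alpha<\lambda^+$, such that
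\begin{equation} \label{sep}
x_\alpha \in V_\alpha \quad \text{and} \quad \overline{V_\alpha} \cap \overline{\{x_\beta: \beta<\alpha\}}=\emptyset.
\end{equation}
Call $H \subset \lambda^+$ \emph{nested} if $x_\beta \in V_\alpha$ for all $\alpha<\beta$ in $H$.

\medskip

\noindent {\bf Claim.} Nested sets have size at most $\kappa$.

\begin{proof}[Proof of Claim]
Otherwise there is a nested set $H$ of order type $\kappa^+$. The set $E=\{x_\alpha: \alpha \in H\}$ is discrete, since $x_\alpha$ is isolated by $V_\alpha \setminus \overline{V_{\alpha'}}$, where $\alpha'$ is the successor of $\alpha$ in $H$. Take a Lindel\"of subspace $L \supset E$. As $t(X) \leq \kappa$, each point of $\overline{E}$ is in the closure of a proper initial segment of $E$. So by (\ref{sep}) the open sets $X \setminus \overline{V_\alpha}$, for $\alpha \in H$, cover $\overline{E}$. Countably many of them cover $L \cap \overline{E}$, and hence $E$. This is impossible, because each of them contains at most $\kappa$ points of $E$.
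\renewcommand{\qedsymbol}{$\triangle$}
\end{proof}

The ordinals of cofinality $\kappa^+$ form a stationary subset of $\lambda^+$. For each such $\alpha$, use Zorn's Lemma to choose a maximal $H_\alpha \subset \alpha$ such that $H_\alpha \cup \{\alpha\}$ is nested. By the Claim, $|H_\alpha| \leq \kappa$, so $\sup H_\alpha<\alpha$. By the Pressing Down Lemma, $\sup H_\alpha$ is the same for $\lambda^+$ many $\alpha$. Since $\lambda^\kappa=\lambda$, there are then a set $H$ and a set $S$ of size $\lambda^+$ with $H_\alpha=H$ for all $\alpha \in S$.

Let $\alpha<\beta$ be in $S$. Then $x_\alpha \notin V_\beta$ by (\ref{sep}). Also $x_\beta \notin V_\alpha$, as otherwise $H \cup \{\alpha,\beta\}$ would be nested, against the maximality of $H_\beta$. So $\{x_\alpha: \alpha \in S\}$ is a discrete set of size $\lambda^+$. A Lindel\"of subspace containing it contradicts Arhangel'skii's Theorem.
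\end{proof}

The last two paragraphs are the standard proof of the Erd\H{o}s--Rado relation $(2^\kappa)^+ \rightarrow ((2^\kappa)^+,\kappa^+)^2$ \cite{ER}, written out for the partition at hand. The use of partition relations for cardinal inequalities goes back to Hajnal and Juh\'asz (see \cite{J}).

We now turn to (B) and (C), whose proof is independent of the above. The almost discrete Lindel\"of property enters only through the next lemma, which holds in ZFC.

\begin{lemma} \label{cover}
Let $Y$ be a closed subset of an almost discretely Lindel\"of space, and let $\{U_\alpha: \alpha<\mathfrak{c}\}$ be open sets, not necessarily distinct, that cover $Y$. Then there are $D \subset Y$ and $\delta<\mathfrak{c}$ such that $|D|<\mathfrak{c}$ and $Y \subset \overline{D} \cup \bigcup_{\alpha<\delta} U_\alpha$.
\end{lemma}

\begin{proof}
Go through the cover in order. At step $\alpha<\mathfrak{c}$, let $D_\alpha$ be the set of points picked so far, and pick a point $x_\alpha$ in
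$$R_\alpha=(Y \cap U_\alpha) \setminus \Big(\overline{D_\alpha} \cup \bigcup_{\beta<\alpha} U_\beta \Big)$$
unless this set is empty. Let $D$ be the set of all picked points. It is discrete, because $U_\alpha \setminus \overline{D_\alpha}$ contains $x_\alpha$ but no earlier or later point.

Take a Lindel\"of subspace $L \supset D$. Since $L \cap Y$ is Lindel\"of and $\mathrm{cf}(\mathfrak{c})>\omega$, there is $\delta<\mathfrak{c}$ with $D \subset \bigcup_{\alpha<\delta} U_\alpha$. So nothing was picked from step $\delta$ on. Hence $|D|<\mathfrak{c}$, and $R_\alpha=\emptyset$ for $\alpha \geq \delta$. Finally, if $y \in Y \setminus \overline{D}$ and $\alpha$ is least with $y \in U_\alpha$, then $y \in R_\alpha$, and therefore $\alpha<\delta$.
\end{proof}

\begin{theorem} \label{main}
($2^{<\mathfrak{c}}=\mathfrak{c}$) Suppose that $X$ is almost discretely Lindel\"of, $t(X)=\omega$, $\psi(X) \leq \mathfrak{c}$, and $|\overline{C}| \leq \mathfrak{c}$ for every countable $C \subset X$. Then $|X| \leq \mathfrak{c}$.
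\end{theorem}

\begin{proof}
Call a set \emph{small} if its size is less than $\mathfrak{c}$. For infinite $\mu<\mathfrak{c}$ we have $\mathfrak{c}^\mu=2^\mu=\mathfrak{c}$. So a set of size $\mathfrak{c}$ has only $\mathfrak{c}$ small subsets, and $\mathfrak{c}$ is regular by K\"onig's inequality. By countable tightness and the assumption on countable sets, $|A| \leq \mathfrak{c}$ implies $|\overline{A}| \leq \mathfrak{c}$. For $x \in X$ fix a family $\mathcal{B}_x$ of at most $\mathfrak{c}$ open sets with intersection $\{x\}$, and write $\mathcal{B}(A)=\bigcup_{x \in A} \mathcal{B}_x$.

Define an increasing sequence $\{Y_\alpha: \alpha<\mathfrak{c}\}$ of closed sets of size at most $\mathfrak{c}$ as follows. Let $Z_\alpha=\bigcup_{\beta<\alpha} Y_\beta$. For each pair of small sets $D \subset Z_\alpha$ and $\mathcal{V} \subset \mathcal{B}(Z_\alpha)$, choose a point of $X$ outside $\overline{D} \cup \bigcup \mathcal{V}$, if there is one. Add these points to $Z_\alpha$, and let $Y_\alpha$ be the closure of the result.

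The set $Y=\bigcup_{\alpha<\mathfrak{c}} Y_\alpha$ has size at most $\mathfrak{c}$, and it is closed by countable tightness. Suppose that there is a point $p \in X \setminus Y$. The members of $\mathcal{B}(Y)$ that omit $p$ cover $Y$, and there are at most $\mathfrak{c}$ of them. By Lemma \ref{cover}, some small family $\mathcal{V}$ of them and some small $D \subset Y$ satisfy
\begin{equation} \label{covered}
Y \subset \overline{D} \cup \bigcup \mathcal{V}.
\end{equation}
As $\mathfrak{c}$ is regular, $D \subset Z_\alpha$ and $\mathcal{V} \subset \mathcal{B}(Z_\alpha)$ for some $\alpha<\mathfrak{c}$. Since $\overline{D} \subset Y$, the point $p$ lies outside $\overline{D} \cup \bigcup \mathcal{V}$. So a point outside this set was put into $Y_\alpha$, contradicting (\ref{covered}). Therefore $X=Y$.
\end{proof}

Statements (B) and (C) are special cases, by two well-known estimates on the size of closures.

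\begin{corollary} \label{cor} \cite{BS}
($2^{<\mathfrak{c}}=\mathfrak{c}$) An almost discretely Lindel\"of Hausdorff space $X$ has at most $\mathfrak{c}$ points in each of the following cases:
\begin{itemize}
\item[(i)] $X$ is sequential and $\psi(X) \leq \mathfrak{c}$;
\item[(ii)] $\psi_c(X) \cdot t(X)=\omega$.
\end{itemize}
In particular, this holds if $X$ is first-countable.
\end{corollary}

\begin{proof}
In both cases $t(X)=\omega$ and $\psi(X) \leq \mathfrak{c}$, so it is enough to check that $|\overline{C}| \leq \mathfrak{c}$ for countable $C \subset X$.

In case (i), we reach $\overline{C}$ from $C$ in $\omega_1$ rounds of adding the limits of convergent sequences. Limits are unique and $\mathfrak{c}^\omega=\mathfrak{c}$, so the size never exceeds $\mathfrak{c}$.

In case (ii), given $x \in \overline{C}$, take open neighbourhoods $U_n$ of $x$ with $\bigcap_{n<\omega} \overline{U_n}=\{x\}$. Then $\bigcap_{n<\omega} \overline{U_n \cap C}=\{x\}$. So $x$ is determined by a sequence of subsets of $C$, and there are at most $\mathfrak{c}$ of those.
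\end{proof}

\section{Odds and ends}

The proof of Theorem \ref{main} needs less than Lindel\"of subspaces. A \emph{complete accumulation point} of a set $D$ is a point each of whose neighbourhoods contains $|D|$ points of $D$.

\begin{proposition}
Theorem \ref{main} and Corollary \ref{cor} remain true if the almost discrete Lindel\"of property is replaced by the assumption that every discrete subset of size $\mathfrak{c}$ has a complete accumulation point.
\end{proposition}

\begin{proof}
We only have to find the ordinal $\delta$ in the proof of Lemma \ref{cover}. Suppose that the set $D$ built there has size $\mathfrak{c}$. A complete accumulation point of $D$ lies in the closed set $Y$, hence in some $U_\alpha$. But $U_\alpha$ contains no point picked after step $\alpha$, which is a contradiction. So $|D|<\mathfrak{c}$. Since $2^{<\mathfrak{c}}=\mathfrak{c}$ makes $\mathfrak{c}$ regular, all points were picked before some step $\delta<\mathfrak{c}$.
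\end{proof}

The assumption $2^{<\mathfrak{c}}=\mathfrak{c}$ serves in Theorem \ref{main} only to close off under all small pairs $(D,\mathcal{V})$. We have not been able to remove it, so the following question from \cite{BS} is not settled here.

\begin{question}
Can Corollary \ref{cor} be proved without assuming $2^{<\mathfrak{c}}=\mathfrak{c}$?
\end{question}

\begin{thebibliography}{99}

\bibitem{A} A.~V. Arhangel'skii, \emph{On the cardinality of bicompacta satisfying the first axiom of countability}, Soviet Math. Dokl. \textbf{10} (1969), 951--955.

\bibitem{BC} A. Bella and F. Cammaroto, \emph{On the cardinality of Urysohn spaces}, Canad. Math. Bull. \textbf{31} (1988), 153--158.

\bibitem{BS} A. Bella and S. Spadaro, \emph{On the cardinality of almost discretely Lindel\"of spaces}, Monatsh. Math. \textbf{186} (2018), 345--353. Results are numbered as in arXiv:1611.07267.

\bibitem{BS2} A. Bella and S. Spadaro, \emph{Cardinal invariants of cellular-Lindel\"of spaces}, arXiv:1811.00660.

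\bibitem{ER} P. Erd\H{o}s and R. Rado, \emph{A partition calculus in set theory}, Bull. Amer. Math. Soc. \textbf{62} (1956), 427--489.

\bibitem{J} I. Juh\'asz, \emph{Cardinal Functions in Topology---Ten Years Later}, Mathematical Centre Tracts 123, Mathematisch Centrum, Amsterdam, 1980.

\bibitem{JSS} I. Juh\'asz, L. Soukup and Z. Szentmikl\'ossy, \emph{First countable almost discretely Lindel\"of $T_3$ spaces have cardinality at most continuum}, Topology Appl. \textbf{241} (2018), 145--149.

\bibitem{JTW} I. Juh\'asz, V.~V. Tkachuk and R.~G. Wilson, \emph{Weakly linearly Lindel\"of monotonically normal spaces are Lindel\"of}, Studia Sci. Math. Hungar. \textbf{54} (2017), 523--535.

\bibitem{Ku} K. Kunen, \emph{Set Theory}, Studies in Logic 34, College Publications, London, 2011.

\bibitem{P} R. Pol, \emph{Short proofs of two theorems on cardinality of topological spaces}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{22} (1974), 1245--1249.

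\bibitem{S} S. Spadaro, \emph{A note on discrete sets}, Comment. Math. Univ. Carolin. \textbf{50} (2009), 463--475; arXiv:0905.3588.

\end{thebibliography}

\end{document}
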